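\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\wB}{\widehat{B}}
\newcommand{\wK}{\widehat{K}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trop}{Trop}
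\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}
\title[Quantum Nilpotent Algebras and Nonnegative Spaces]{From quantum nilpotent algebras to totally nonnegative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space $\VV(A)$ of torus-invariant multiplicative seminorms on a quantum nilpotent algebra $A$, and show that the $\HH$-primes of $A$ cut it into cells whose closures are manifolds with boundary. When $A$ is positively graded, $\VV(A)$ is the cone over a regular CW decomposition of a closed ball. For quantum matrices we identify $\VV(A)$ with the tropicalization of the totally nonnegative matrices, and show that it is homeomorphic, cell by cell, to the space of totally nonnegative real matrices itself. A corresponding homeomorphism exists for every quantum Schubert cell algebra of finite type. As a corollary, every open interval in the poset of $\HH$-primes of an arbitrary quantum nilpotent algebra is a sphere.
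\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $A$ be a quantum algebra carrying a rational action of a torus $\HH$. The $\HH$-invariant prime ideals, or \emph{$\HH$-primes}, divide $spec(A)$ into strata that are individually well understood, and the central question about the topology of $spec(A)$ is how these strata are attached to one another \cite{BG,CF}. The first layer of this question is the poset $\HH$-$spec(A)$, which records when one stratum lies in the closure of another. In the main families where this poset has been computed, it has turned out to be a poset from the theory of total positivity.

We work over an infinite field $\KK$ of any characteristic, and $q$ always denotes an element of $\KK^\times$ that is not a root of unity.

The usual general setting for these questions is the class of \emph{quantum nilpotent algebras} (\S\ref{ss:qna}). It includes the quantum matrices $\OO_q(M_{m,n})$, the quantum Schubert cell algebras $U_q^-[w]$, and the quantized Weyl algebras. Such an algebra has finitely many $\HH$-primes \cite{GLet}, which can be listed by Cauchon's algorithm \cite{Cau1}, and its prime spectrum is catenary \cite{GLau}. For $\OO_q(M_{m,n})$ and $U_q^-[w]$ the poset of $\HH$-primes is a Bruhat interval, by work of Launois \cite{La} and Yakimov \cite{Y1}.

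Goodearl, Launois and Lenagan discovered that the sets of quantum minors lying in the $\HH$-primes of $\OO_q(M_{m,n})$ are exactly the sets of minors vanishing on the cells of totally nonnegative real matrices \cite{GLL1,GLL2}; see \cite{Cas2} for general $q$ and \cite{LLN} for Grassmannians. Casteels and Fryer used this dictionary to turn Grassmann necklaces into Ore sets \cite{CF}. However, the dictionary is only a bijection of finite sets, obtained by matching two classifications. On the totally nonnegative side there is an entire topological space, and by theorems of Hersh \cite{He} and Galashin, Karp and Lam \cite{GKL} its cells fit together as a regular CW complex.

In this paper we recover that space from the algebra, and construct an analogue of it for every quantum nilpotent algebra. Let $\VV(A)$ be the space of maps $v:A\to[0,\infty)$ such that $v(0)=0$, $v(\KK^\times)=1$ and
\begin{equation}\label{eq:seminorm}
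v(ab)=v(a)v(b),\qquad v(a+b)\le\max\{v(a),v(b)\},\qquad v(h\cdot a)=v(a)
\end{equation}
for all $a,b\in A$ and $h\in\HH$, with the topology of pointwise convergence. The kernel of such a map is an $\HH$-prime, and we write $\VV_J$ for the set of $v$ with kernel $J$.

The definition makes no reference to an ordering of $\KK$, but positivity can already be seen in $\OO_q(M_{2,2})$. Writing $a,b,c,d$ for the generators and $D_q$ for the quantum determinant, we have
\[ad=D_q+q\,bc,\qquad da=D_q+q^{-1}bc.\]
Both $D_q$ and $bc$ are linear combinations of $ad$ and $da$, and $v(ad)=v(da)$. Hence
\[v(a)v(d)=\max\{v(D_q),\,v(b)v(c)\}.\]
Noncommutativity has ruled out cancellation in the sum $D_q+q\,bc$, just as nonnegativity of the determinant and the entries does for a real matrix. Our main theorem describes the global consequences of this.

\begin{theorem}\label{t:intro main} (Theorem~\ref{t:main})
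Let $A$ be a quantum nilpotent algebra on $N\ge1$ generators, and write $d(J)=\GKdim(A/J)$ for each $\HH$-prime $J$.
\begin{enumerate}
\item The set $\VV_J$ is homeomorphic to $\RR^{d(J)}$. Its closure is $\bigcup_{K\supseteq J}\VV_K$, and this is a topological manifold with boundary whose interior is $\VV_J$.
\item For $\HH$-primes $J\subsetneq K$, the set of $\HH$-primes $P$ with $J\subseteq P\subsetneq K$, ordered by reverse inclusion, is the face poset of a regular CW decomposition of a closed ball of dimension $d(J)-d(K)-1$.
\item If $A$ is positively graded, then $\VV(A)$ is the cone over a regular CW decomposition of a closed ball of dimension $N-1$. The sets $\VV_J$ are the apex and the open cones over the cells.
\end{enumerate}
\end{theorem}

In particular, the $\HH$-primes strictly between $J$ and $K$ always form a sphere, and every interval of $\HH$-$spec(A)$ is Eulerian (Corollary~\ref{c:sphere}). These familiar properties of Bruhat intervals therefore hold for all quantum nilpotent algebras, with no Weyl group present.

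For quantum matrices, the space $\VV(A)$ can be described exactly.

\begin{theorem}\label{t:intro matrices} (Theorem~\ref{t:trop}, Corollary~\ref{c:real})
Let $A=\OO_q(M_{m,n})$.
\begin{enumerate}
\item Evaluation on the quantum minors is a homeomorphism from $\VV(A)$ onto the tropicalization of the space of totally nonnegative $m\times n$ matrices, boundary included.
\item There is a homeomorphism from $\VV(A)$ onto the space $M_{m,n}^{tnn}$ of totally nonnegative real matrices. It carries each $\VV_J$ onto the cell whose vanishing minors correspond to the quantum minors in $J$.
\end{enumerate}
\end{theorem}

Together, Theorem~\ref{t:intro main}(3) and Theorem~\ref{t:intro matrices}(1) give a tropical counterpart of the regularity theorems of \cite{GKL,He}. The second part of Theorem~\ref{t:intro matrices} extends to all finite types.

\begin{theorem}\label{t:intro schubert} (Theorem~\ref{t:schub})
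Let $G$ be a simple algebraic group and $w$ an element of its Weyl group. Then $\VV(U_q^-[w])$ is homeomorphic, cell by cell, to the totally nonnegative part of the Schubert cell $BwB/B$.
\end{theorem}

The homeomorphisms with the real spaces are not canonical, and they use the results of \cite{GKL}. Theorem~\ref{t:intro main} and the tropical identification are independent of those results. We consider only $\HH$-invariant seminorms, and do not address inclusions between primes that are not $\HH$-invariant.

Spaces of multiplicative seminorms are due to Berkovich \cite{Be}, and Soibelman studied them for quantum tori \cite{So}. Valuations on generic quantum tori were described by Artamonov \cite{Ar}, and orderings of quantum algebras by Cimpri\v{c} \cite{Ci}. Embeddings into quantum tori such as those of \S\ref{s:cells} go back to Cauchon \cite{Cau1} and Goodearl--Yakimov \cite{GY}. For tropical total positivity, see \cite{GN,SW}. Our plan of proving regularity by induction on links, ending with the Poincar\'e conjecture, is taken from \cite{GKL}, which builds on \cite{FS}; see also \cite{BH}. Those papers obtain local product structures from a Lie group, and spheres from the shellability of Bruhat order. Neither is available for a general quantum nilpotent algebra, and we use inner automorphisms and convexity in their place.

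The paper is organized as follows. In \S\ref{s:background} we set up notation and collect the basic properties of seminorms. In \S\ref{s:cells} we show that each $\VV_J$ is an open cell and find its closure. In \S\ref{s:links} we construct a localization of $A$ at each $\HH$-prime, use it to define links, and prove Theorem~\ref{t:intro main}. In \S\ref{s:special} we specialize to quantum matrices and quantum Schubert cells, and interpret the Ore sets of \cite{CF} in this picture.

\section{Background and Notation}\label{s:background}

\subsection{Notation}\label{ss:notation}
All algebras are $\KK$-algebras. An $\HH$-eigenvector is called \emph{homogeneous}, and its character is its \emph{weight}. For a unit $y$ we write $\Ad(y)$ for the map $a\mapsto yay^{-1}$.

For a compact space $X$, let $\Cone(X)=(X\times[0,\infty))/(X\times\{0\})$; the cone over the empty set is a point. A \emph{regular CW complex} is a compact Hausdorff space partitioned into finitely many cells, such that the closure of each cell is a union of cells and is homeomorphic to a closed ball with the given cell as its interior. Its \emph{face poset} is the set of cells, ordered by inclusion of closures. A regular CW complex is homeomorphic to the order complex of its face poset, and any isomorphism of face posets is induced by a cell-preserving homeomorphism \cite{Bj}.

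We will use the following standard fact to recognize balls.

\begin{lemma}\label{l:ball}
A compact topological manifold with boundary $M$ whose interior is homeomorphic to $\RR^n$ is a closed ball.
\end{lemma}
\begin{proof}
We may assume $n\ge1$. The boundary has a collar \cite{Br2}. The interiors of shrinking collars, and the complements of growing closed balls, form two cofinal systems of neighbourhoods of infinity in $\RR^n$. Within each system the inclusions are homotopy equivalences, so interleaving the two shows that $\partial M$ is homotopy equivalent to $S^{n-1}$. By the topological Poincar\'e conjecture \cite{Fr,MT,Ne}, $\partial M$ is a sphere.

Removing an open collar does not change $M$ up to homeomorphism. It leaves a compact region of $\RR^n$ bounded by a bicollared sphere, and this is a ball by the generalized Schoenflies theorem \cite{Br1}.
\end{proof}

\subsection{Quantum nilpotent algebras}\label{ss:qna}

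\begin{definition}
A \emph{quantum nilpotent algebra} is an iterated Ore extension
\[A=\KK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]\]
with a rational action of a torus $\HH$ by automorphisms, such that:
\begin{itemize}
\item each $x_j$ is homogeneous, and each $\delta_j$ is locally nilpotent;
\item for each $j$ there is $h_j\in\HH$ which acts as $\sigma_j$ on the subalgebra generated by $x_1,\dots,x_{j-1}$, and which satisfies $h_j\cdot x_j=\lambda_jx_j$ with $\lambda_j$ not a root of unity.
\end{itemize}
We say that $A$ is \emph{positively graded} if some homomorphism from the character group of $\HH$ to $\ZZ$ is positive on the weights of all the $x_j$.
\end{definition}

Such an algebra has finitely many $\HH$-primes, and they are all completely prime \cite{GLet}. In arguments by induction on $N$ we write $A=B[x;\sigma,\delta]$, where $x=x_N$.

We recall Cauchon's deletion of the last derivation \cite[\S2]{Cau1}. The powers of $x$ form an Ore set, $A[x^{-1}]=\bigoplus_{i\in\ZZ}Bx^i$, and there is an $\HH$-equivariant embedding $\theta:B\to A[x^{-1}]$ such that
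\begin{equation}\label{eq:delete}
A[x^{-1}]=\theta(B)[x^{\pm1};\sigma].
\end{equation}
For homogeneous $b\in B$ there are scalars $c_n,c'_n$ with
\begin{equation}\label{eq:theta}
\theta(b)=b+\sum_{n\ge1}c_n\,\delta^n(b)\,x^{-n},\qquad
b=\theta(b)+\sum_{n\ge1}c'_n\,\theta(\delta^nb)\,x^{-n}.
\end{equation}
The first formula is the definition of $\theta$. The second follows from it by induction on the least $n$ with $\delta^nb=0$.

An \emph{iterated localization} of a noetherian domain with a rational $\HH$-action is an algebra obtained from it by finitely many steps, each of which inverts a homogeneous element whose powers form an Ore set. If $\wB$ is an iterated localization of $B$, then $\sigma$ and $\delta$ extend to $\wB$, and $\wB[x;\sigma,\delta]$ is an iterated localization of $B[x;\sigma,\delta]$ \cite[Lemmas~1.3, 1.4]{Go}.

\subsection{Invariant seminorms}\label{ss:seminorms}
We define $\VV(R)$ as in \eqref{eq:seminorm} for any finitely generated noetherian algebra $R$ with a rational $\HH$-action, and call its elements \emph{seminorms}. The space $\VV(R)$ is Hausdorff, and it has the following properties.

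\begin{itemize}
\item If $r_1,\dots,r_k$ generate $R$, then $\{v:v(r_i)\le C\text{ for all }i\}$ is compact for every $C$. Indeed, each $v(a)$ is bounded on this set, so Tychonoff's theorem applies.
\item The kernel of a seminorm $v$ is an $\HH$-invariant completely prime ideal, and $v$ extends uniquely to an absolute value on the division ring $\Frac(R/\ker v)$.
\item If $v$ is a seminorm and $s>0$, then $v^s$ is a seminorm with the same kernel.
\item Let $\widehat R$ be an iterated localization of $R$. By induction on the number of steps, for each $f\in\widehat R$ there are $a,b\in R$ such that
\begin{equation}\label{eq:fraction}
v(a)\neq0\quad\text{and}\quad v(f)=v(b)/v(a)\qquad\text{for all }v\in\VV(\widehat R).
\end{equation}
Restriction identifies $\VV(\widehat R)$ with the open subspace of $\VV(R)$ on which the inverted elements do not vanish.
\end{itemize}

Every seminorm is invariant under inner automorphisms. We will exploit this through the next lemma.

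\begin{lemma}\label{l:twist}
Let $\Gamma$ be a group of automorphisms of $R$, containing the image of $\HH$, which acts diagonalizably. Write $R=\bigoplus_{\ell\in L}R_\ell$, where $L=\Hom(\Gamma,\KK^\times)$. Let $v$ be a $\Gamma$-invariant seminorm.
\begin{enumerate}
\item If $a_\ell\in R_\ell$, then $v(\sum a_\ell)=\max v(a_\ell)$.
\item For any homomorphism $\tau:L\to\RR_{>0}$, the formula
\[(\tau v)\Big(\sum a_\ell\Big)=\max_\ell\,\tau(\ell)\,v(a_\ell)\]
defines a seminorm with the same kernel as $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $c$, the subspace $\{a:v(a)\le c\}$ is $\Gamma$-stable, so it is the sum of its intersections with the $R_\ell$. This proves (1).

In (2), only multiplicativity is not immediate. By (1), the associated graded ring of $v$ is
\[\bigoplus_{\ell\in L,\ c>0}\{a\in R_\ell:v(a)\le c\}\big/\{a\in R_\ell:v(a)<c\}.\]
This ring is a domain, because $v$ is multiplicative. The same ring, with $c$ relabelled as $\tau(\ell)c$, is the associated graded ring of the submultiplicative function $\tau v$. Hence $\tau v$ is multiplicative.
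\end{proof}

Suppose that $R=B[x^{\pm1};\sigma]$, where $x$ is homogeneous, $\sigma$ is the action of some $h\in\HH$, and $h\cdot x=\lambda x$ with $\lambda$ not a root of unity. The automorphism $h\circ\Ad(x)^{-1}$ acts on $Bx^i$ by $\lambda^i$. By Lemma~\ref{l:twist}(1), every seminorm on $R$ therefore satisfies
\begin{equation}\label{eq:gauss}
v\Big(\sum b_ix^i\Big)=\max_i\,v(b_i)\,v(x)^i.
\end{equation}
Conversely, by the usual proof of Gauss's lemma, this formula extends any seminorm on $B$ to $R$, for any positive value of $v(x)$. Thus $\VV(R)=\VV(B)\times\RR_{>0}$.

\subsection{Totally nonnegative spaces}\label{ss:tnn}
A matrix over an ordered field is \emph{totally nonnegative} if all of its minors are nonnegative. The space $M_{m,n}^{tnn}$ of such real matrices is divided into cells according to which minors vanish. One cell lies in the closure of another exactly when its set of vanishing minors contains that of the other \cite{Po}.

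More generally, Lusztig defined the totally nonnegative part $(G/P)_{\ge0}$ of a flag variety \cite{Lu}, and it too has a cell decomposition \cite{Ri}. The \emph{star} of a cell is the union of the cells whose closures contain it. For example, $M_{m,n}^{tnn}$ is the star of a $0$-cell in the totally nonnegative Grassmannian $Gr(m,m+n)_{\geq 0}$. The following result will be used only in \S\ref{s:special}.

\begin{theorem}\label{t:GKL} \cite[\S1.1 and Theorem~3.12]{GKL}
The star of a $0$-cell of $(G/P)_{\ge0}$ is homeomorphic to the cone over a regular CW complex. The homeomorphism takes the $0$-cell to the apex, and the other cells of the star to the open cones over the cells of the complex.
\end{theorem}

\section{Cells via quantum tori}\label{s:cells}

Fix a quantum nilpotent algebra $A$, with $x_j$, $h_j$ and $\lambda_j$ as in \S\ref{ss:qna}. In this section we show that each $\VV_J$ is an open cell and determine its closure. The localizations of $A$ in \S\ref{s:links} need not have locally nilpotent derivations, so we work in a slightly wider class of algebras.

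\begin{definition}\label{d:tower}
A \emph{tower} is an algebra $R=R_N$ with a rational $\HH$-action, built from $R_0=\KK$ by steps of the form
\[R_j=R_{j-1}[w_j;\sigma_j,\delta'_j]\qquad\text{or}\qquad R_j=R_{j-1}[w_j^{\pm1};\sigma_j],\]
where $w_j$ is homogeneous of the same weight as $x_j$, and $\sigma_j$ is the action of $h_j$. In the second case we call $j$ a \emph{Laurent index}. An $\HH$-prime of a tower will mean an $\HH$-invariant completely prime ideal.

A \emph{standard torus} is a quantum torus with generators $u_j^{\pm1}$, indexed by a subset of $\{1,\dots,N\}$, such that $u_j$ has the weight of $x_j$ and $u_ju_iu_j^{-1}=h_j\cdot u_i$ for $i<j$.
\end{definition}

Applying \eqref{eq:gauss} repeatedly, we see that the seminorms on a standard torus are exactly the maps
\begin{equation}\label{eq:monomial}
v\Big(\sum_{\mathbf a} c_{\mathbf a}u^{\mathbf a}\Big)=\max_{c_{\mathbf a}\ne0}\ \prod_j v(u_j)^{a_j},
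\end{equation}
where the $v(u_j)$ are arbitrary positive numbers.

\subsection{A change of variables}
The following lemma is the basic step in both this section and the next.

\begin{lemma}\label{l:straighten}
Let $R=B[x;\sigma,\delta]$ be a domain with a rational $\HH$-action preserving $B$. Suppose that $x$ is homogeneous, that $\sigma$ is the action of some $h\in\HH$, and that $h\cdot x=\lambda x$ with $\lambda\ne1$. Let $y_1,\dots,y_k$ be homogeneous units of $B$ which commute up to scalars, and suppose that each $\Ad(y_i)$ is diagonalizable on $B$.

Then there is an element $x'\in x+B$, of the same weight as $x$, such that
\[x'y_i=\sigma(y_i)x'\qquad\text{for all }i.\]
Moreover, every ideal of $R$ containing $x$ contains $x'$.
\end{lemma}
\begin{proof}
The automorphisms $\gamma_i=\Ad(y_i)$ of $R$ commute and preserve weights. Write $\sigma(y_i)=\chi_i^{-1}y_i$ with $\chi_i\in\KK^\times$, so that $\gamma_i(x)\in\chi_ix+B$. Then $x$ lies in a finite-dimensional subspace of its weight space which is stable under the $\gamma_i$, and on which their eigenvalues lie in $\KK$.

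Let $x'$ be the component of $x$ in the joint generalized eigenspace for $(\chi_1,\dots,\chi_k)$. The other components lie in $B$, so $x'\in x+B$. Since $x'$ is obtained by applying a polynomial in the $\gamma_i$ to $x$, it lies in every ideal containing $x$.

Fix $i$, and put $e=\gamma_i(x')-\chi_ix'\in B$. We must show that $e=0$. As $\gamma_i$ is diagonalizable on $B$, we have $\gamma_i(e)=\chi_ie$. As $e$ has the weight of $x$, we have $\sigma(e)=\lambda e$, and so $f=x'e-\lambda ex'$ lies in $B$. A direct calculation gives
\[(\gamma_i-\chi_i^2)(f)=\chi_i(1-\lambda)e^2.\]
The right-hand side is killed by $\gamma_i-\chi_i^2$. Using diagonalizability on $B$ again, we obtain $e^2=0$, and hence $e=0$.
\end{proof}

\subsection{The open cells}

\begin{proposition}\label{p:torus}
Let $J$ be an $\HH$-prime of a tower $R$. There is a standard torus $\TT_J$ such that:
\begin{enumerate}
\item $R/J\subseteq\TT_J\subseteq\Frac(R/J)$;
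\item for each Laurent index $j$, the image of $w_j$ is one of the generators of $\TT_J$;
\item if a subring of $\TT_J$ contains $R/J$, and contains the inverse of each of its elements that is a unit of $\TT_J$, then it equals $\TT_J$.
\end{enumerate}
Moreover, if $N\ge1$ and $I=J\cap R_{N-1}$, then one of the following holds.
\begin{itemize}
\item[(a)] $J=IR$ and $\TT_J=\TT_I[u^{\pm1};\sigma_N]$, where $w_N=u+z$ for some $z\in\TT_I$.
\item[(b)] $N$ is not a Laurent index, $\TT_J=\TT_I$, and $w_N$ maps to the element $z$ that appears in {\rm(a)} for the $\HH$-prime $IR$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $B=R_{N-1}$, $w=w_N$, $\sigma=\sigma_N$ and $\delta=\delta'_N$, with $\delta=0$ if $N$ is a Laurent index.

The ideal $I$ is stable under $\sigma$ and $\delta$, so these maps extend to $D=\Frac(B/I)$. Clearly $\sigma$ preserves $\TT_I$. The set $\{t\in\TT_I:\delta(t)\in\TT_I\}$ is a subring of the kind described in (3), because $\delta(t^{-1})=-\sigma(t)^{-1}\delta(t)t^{-1}$. So $\delta$ also preserves $\TT_I$.

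Applying Lemma~\ref{l:straighten} to the generators of $\TT_I$, we get
\[\TT_I[w;\sigma,\delta]=\TT_I[u;\sigma],\qquad u=w-z,\quad z\in\TT_I.\]
For a Laurent index we take $z=0$. If $J=IR$, then $\TT_J=\TT_I[u^{\pm1};\sigma]$ satisfies (1)--(3), and we are in case (a).

Suppose that $J\ne IR$. Since $J/IR$ meets $B/I$ in zero, it is the contraction of a nonzero completely prime ideal $J'$ of $D[u;\sigma]$, or of $D[u^{\pm1};\sigma]$ in the Laurent case. The ideal $J'$ contains a nonzero homogeneous element $f=\sum a_iu^i$ with $a_i\in\TT_I$; choose one with as few terms as possible.

If $\chi$ is the weight of $f$, then $\sigma(a_i)=\chi(h_N)\lambda_N^{-i}a_i$, and these scalars are distinct for distinct $i$. If $f$ had two or more terms, then $uf-cfu$ would be a shorter nonzero homogeneous element of $J'$, for a suitable scalar $c$. So $f$ has a single term, and $u\in J'$. This is impossible in the Laurent case. Otherwise $J'=(u)$, and $R/J$ is the subring of $\TT_I$ generated by $B/I$ and $z$. Thus $\TT_J=\TT_I$ satisfies (1)--(3), and we are in case (b).
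\end{proof}

\begin{corollary}\label{c:cell}
In the situation of Proposition~\ref{p:torus}, the logarithms of the values on the generators of $\TT_J$ give a homeomorphism $\VV_J\to\RR^{d(J)}$, where $d(J)=\GKdim(R/J)$. In these coordinates:
\begin{itemize}
\item for $a\in R\setminus J$, the function $\log v(a)$ is the maximum of a finite nonempty set of linear forms;
\item the map $v\mapsto v^s$ is multiplication by $s$.
\end{itemize}
\end{corollary}
\begin{proof}
By Proposition~\ref{p:torus}(1), extension and restriction give a bijection between $\VV_J$ and $\VV(\TT_J)$. It is a homeomorphism, since each element of $\TT_J$ is a fraction of elements of $R/J$. Everything now follows from \eqref{eq:monomial}, once we know that the rank $r$ of $\TT_J$ equals $\GKdim(R/J)$.

Certainly $\GKdim(R/J)\le r$. Order $\ZZ^r$ lexicographically. The leading exponents of the nonzero elements of $R/J$ generate $\ZZ^r$, because $R/J$ and $\TT_J$ have the same division ring. So $r$ of these elements have independent leading exponents. The ordered monomials in them are linearly independent, which gives $\GKdim(R/J)\ge r$.
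\end{proof}

\subsection{Closures of cells}
The next result says that a seminorm can always be made to degenerate along an inclusion of $\HH$-primes. Its proof uses the local nilpotence of the derivations.

\begin{proposition}\label{p:closure}
If $J\subseteq K$ are $\HH$-primes of $A$, then $\VV_K$ is contained in the closure of $\VV_J$.
\end{proposition}
\begin{proof}
We use induction on $N$, and write $A=B[x;\sigma,\delta]$.

Suppose first that $x\notin K$. By \eqref{eq:delete} and Proposition~\ref{p:torus}, the extensions of $J$ and $K$ to $A[x^{-1}]$ are generated by $\theta(J')$ and $\theta(K')$, for some $\HH$-primes $J'\subseteq K'$ of $B$. By \eqref{eq:gauss}, the open set $\VV(A[x^{-1}])$ is $\VV(B)\times\RR_{>0}$, and in it $\VV_J=\VV_{J'}\times\RR_{>0}$ and $\VV_K=\VV_{K'}\times\RR_{>0}$. The result follows by induction.

Now suppose that $x\in K$. Put $I=J\cap B$ and $K_0=K\cap B$, and note that $\delta(I)\subseteq I$ and $\delta(B)\subseteq K_0$. Let $p\in\VV_K$, and let $p_0\in\VV_{K_0}$ be its restriction to $B$. By induction, $p_0$ is in the closure of $\VV_I$.

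For $v\in\VV_I$ and $\varepsilon>0$, define a seminorm $\nu=\nu_{v,\varepsilon}$ on $A[x^{-1}]$ by
\[\nu\Big(\sum\theta(b_i)x^i\Big)=\max_i\,v(b_i)\,\varepsilon^i.\]
Since $I$ is $\delta$-stable, \eqref{eq:theta} shows that the kernel of $\nu$ on $A$ is $IA$. It also shows that for homogeneous $b\in B$, the value $\nu(b)$ is the maximum of $v(b)$ and finitely many of the numbers $v(\delta^nb)\varepsilon^{-n}$ with $n\ge1$. As $p_0$ vanishes on $\delta(B)$, we conclude that
\begin{equation}\label{eq:limit}
\nu_{v,\varepsilon}|_B\longrightarrow p_0\qquad\text{as }v\to p_0\text{ with }\varepsilon\text{ fixed.}
\end{equation}

We claim that there is some $\nu'\in\VV_J$ with $\nu'|_B=\nu|_B$ and $\nu'(x)\le\varepsilon$. If $J=IA$, take $\nu'=\nu$. Otherwise we are in case (b) of Proposition~\ref{p:torus}, so $A/J\subseteq\TT_I$, with $x$ mapping to $z$. Let $\nu'$ be the restriction to $A/J$ of the extension of $\nu|_B$ to $\TT_I$. In $\TT_{IA}=\TT_I[u^{\pm1};\sigma]$ we have $x=u+z$, so \eqref{eq:gauss} gives $\nu'(x)=\nu(z)\le\nu(x)=\varepsilon$. This proves the claim.

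Finally, let $f=\sum_{i\ge0}b_ix^i\in A$, so that $p(f)=p_0(b_0)$. We have
\[\nu'(f-b_0)\le\max_{i\ge1}\nu(b_i)\varepsilon^i.\]
Choose $\varepsilon$ small, and then choose $v$ close to $p_0$. By \eqref{eq:limit}, this makes $\nu'(f)$ as close as we like to $p(f)$, for any finite set of elements $f$ at once. So $p$ lies in the closure of $\VV_J$.
\end{proof}

\section{Links via localization}\label{s:links}

We now study how the cells meet along a fixed cell $\VV_K$. The first step is to find generators for a localization of $A$ which separate the directions along $\VV_K$ from the directions transverse to it.

\subsection{A localization at each $\HH$-prime}

\begin{proposition}\label{p:chart}
Let $K$ be an $\HH$-prime of $A$. There is an iterated localization $\wA=\wA_K$ of $A$ which is a tower, with generators $w_1,\dots,w_N$ and set of Laurent indices $W$, such that:
\begin{enumerate}
\item for $i\in W$, the element $w_i$ commutes up to a scalar with every $w_j$;
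\item the ideal $\wK=K\wA$ is spanned by the ordered monomials in the generators which involve some $w_j$ with $j\notin W$.
\end{enumerate}
In particular $\wA=\TT\oplus\wK$, where $\TT$ is the standard torus on the $w_i$ with $i\in W$.
\end{proposition}
\begin{proof}
We use induction on $N$, and write $A=B[x;\sigma,\delta]$.

Suppose that $x\notin K$. Identify $\theta(B)$ with $B$, so that $A[x^{-1}]=B[x^{\pm1};\sigma]$. By Proposition~\ref{p:torus}, $KA[x^{-1}]$ is generated by an $\HH$-prime $K'$ of $B$. Then $\wA=\wB_{K'}[x^{\pm1};\sigma]$, with $w_N=x$, has the required properties.

Suppose that $x\in K$. Put $K_0=K\cap B$, $\wB=\wB_{K_0}$ and $\wA=\wB[x;\sigma,\delta]$. By (1) for $\wB$, conjugation by each Laurent generator is diagonalizable on $\wB$. Lemma~\ref{l:straighten} therefore gives an element $w_N\in x+\wB$ which commutes up to scalars with these generators and lies in the ideal $K\wA$. Then $\wA=\wB[w_N;\sigma,\delta']$ is a tower satisfying (1).

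We have
\[\wA=\TT\oplus K_0\wB\oplus\wA w_N,\]
and the last two summands lie in $K\wA$. The quotient map $A\to A/K=B/K_0$ extends to a homomorphism $\wA\to\wB/K_0\wB=\TT$, which kills $K\wA$ and is the identity on $\TT$. So $K\wA=K_0\wB\oplus\wA w_N$, and (2) follows.
\end{proof}

We fix one such localization for each $K$. Since $\wK$ is a proper ideal, every $\HH$-prime $J\subseteq K$ extends to an $\HH$-prime $J\wA$ of $\wA$, and $\VV_J\subseteq\VV(\wA)$. Note also that $\VV_K=\VV(\TT)=\RR_{>0}^W$, so $|W|=d(K)$.

\subsection{The product structure}
Define
\[F=\{v\in\VV(\wA):v(w_i)=1\text{ for all }i\in W\},\qquad \mu(v)=\max_{j\notin W}v(w_j),\]
where $\mu=0$ if there is no such $j$. The \emph{link} of $K$ is the compact space
\[\Lk_K=\{v\in F:\mu(v)=1/2\}.\]
For an $\HH$-prime $J\subsetneq K$, we set
\[\Lk(J,K)=\{v\in\Lk_K:\ker v\supseteq J\},\qquad \Lk^\circ(J,K)=\Lk_K\cap\VV_J.\]
Let $r:\VV(\wA)\to\VV_K$ send $v$ to the point of $\VV_K$ which agrees with $v$ on $\TT$.

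\begin{proposition}\label{p:product}
There is an open neighbourhood of $\VV_K$ in $\VV(A)$ which is homeomorphic to $\VV_K\times\Cone(\Lk_K)$. Under this homeomorphism:
\begin{itemize}
\item $r$ is the first projection, and the apex of the cone corresponds to $\VV_K$;
\item a point lying over $v\in\Lk_K$, away from the apex, has the same kernel as $v$.
\end{itemize}
Furthermore, $\Lk_K$ is the disjoint union of the sets $\Lk^\circ(J,K)$ for $J\subsetneq K$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the group generated by $\HH$ and the automorphisms $\Ad(w_i)$, $i\in W$. By Proposition~\ref{p:chart}(1) it acts diagonalizably on $\wA$, and it preserves every seminorm. Let $\ell_i\in L=\Hom(\Gamma,\KK^\times)$ be the character of $w_i$.

The $\ell_i$ with $i\in W$ are linearly independent over $\ZZ$. Indeed, if $j$ is the largest index with $a_j\neq0$, then $h_j\circ\Ad(w_j)^{-1}$ multiplies $\prod_{i\in W} w_i^{a_i}$ by $\lambda_j^{a_j}\ne1$. Since $\RR$ is divisible, there are homomorphisms $\psi_i:L\to\RR$, for $i\in W$, such that $\psi_i(\ell_i)=1$ and $\psi_i(\ell_j)=0$ for the other $j\in W$.

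For $t\in\RR_{>0}^W$, put $\tau_t(\ell)=\prod_i t_i^{\psi_i(\ell)}$. By Lemma~\ref{l:twist}, $v\mapsto\tau_tv$ is a continuous action of $\RR_{>0}^W$ on $\VV(\wA)$ which preserves kernels, and $(\tau_tv)(w_i)=t_iv(w_i)$ for $i\in W$. It therefore gives a homeomorphism
\begin{equation}\label{eq:product}
\VV(\wA)\cong\RR_{>0}^W\times F=\VV_K\times F,
\end{equation}
in which $r$ is the first projection.

There is exactly one point $o\in F$ with $\mu(o)=0$, and it has kernel $K$. For $\varepsilon>0$, the sets $\{v\in F:\mu(v)\le\varepsilon\}$ are compact neighbourhoods of $o$ with intersection $\{o\}$, so they form a neighbourhood basis at $o$. Since $\mu(v^s)=\mu(v)^s$, the map sending $(v,s)$ to $v^{1/s}$, and the apex to $o$, is a homeomorphism
\[\Cone(\Lk_K)\longrightarrow\{v\in F:\mu(v)<1\}.\]
It preserves kernels away from the apex. Combined with \eqref{eq:product}, this gives the required neighbourhood.

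Finally, let $v\in\Lk_K$. Then $v=1$ on $\TT\setminus\{0\}$ by \eqref{eq:monomial}, and $v<1$ on $\wK$ by Proposition~\ref{p:chart}(2). So $v=1$ outside $\wK$, and the kernel of $v$ on $A$ is contained in $K$. It is not equal to $K$, since $\mu(v)\neq0$.
\end{proof}

\begin{example}
Let $A=\OO_q(M_{2,2})$ and $K=\langle b,c,d\rangle$. Then $\wA=A[a^{-1}]$, and Lemma~\ref{l:straighten} replaces $d$ by $a^{-1}D_q$. The link consists of the triples $(v(b),v(c),v(D_q))$ of nonnegative numbers with maximum $1/2$, and is a triangle. Its interior corresponds to the zero ideal, its edges to $\langle b\rangle$, $\langle c\rangle$, $\langle D_q\rangle$, and its vertices to $\langle b,c\rangle$, $\langle b,d\rangle$, $\langle c,d\rangle$.
\end{example}

\subsection{Links are balls}
We first treat the open part of a link, using convexity.

\begin{lemma}\label{l:interior}
Let $J\subsetneq K$ be $\HH$-primes of $A$. Then $d(J)>d(K)$, and $\Lk^\circ(J,K)$ is homeomorphic to $\RR^{d(J)-d(K)-1}$.
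\end{lemma}
\begin{proof}
Apply Proposition~\ref{p:torus} and Corollary~\ref{c:cell} to the $\HH$-prime $J\wA$ of the tower $\wA$. This gives coordinates on $\VV_J$, and by invariance of dimension there are $d(J)$ of them. Among them are the functions $\log v(w_i)$, $i\in W$. So $\VV_J\cap F$ is a coordinate subspace of dimension $d(J)-d(K)$.

Since $J\ne K$, some $w_j$ with $j\notin W$ lies outside $J\wA$. Hence $\log\mu$ is, on this subspace, the maximum of a finite nonempty set of linear forms. It follows that
\[C=\{v\in\VV_J\cap F:\mu(v)<1\}\]
is an intersection of finitely many sets, at least one, each defined by a strict homogeneous linear inequality. It is nonempty, because $o$ lies in the closure of $\VV_J\cap F$ by Proposition~\ref{p:closure} and \eqref{eq:product}.

Thus $d(J)>d(K)$, and $C$ is a nonempty open convex cone contained in an open half-space. Each of its rays meets $\Lk^\circ(J,K)$ exactly once. The space of rays is homeomorphic to a nonempty open convex subset of an affine hyperplane, and hence to $\RR^{d(J)-d(K)-1}$.
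\end{proof}

\begin{theorem}\label{t:link}
Let $J\subsetneq K$ be $\HH$-primes of $A$. Then $\Lk(J,K)$ is a closed ball of dimension $d(J)-d(K)-1$, with interior $\Lk^\circ(J,K)$.
\end{theorem}
\begin{proof}
We use induction on $d(J)-d(K)$. The space $\Lk(J,K)$ is compact and Hausdorff. By Lemmas~\ref{l:ball} and~\ref{l:interior}, it is enough to show that it is a manifold with boundary whose interior is $\Lk^\circ(J,K)$. The latter set is open in $\Lk(J,K)$, since there are only finitely many $\HH$-primes.

So let $p\in\Lk(J,K)$ have kernel $P$, where $J\subsetneq P\subsetneq K$. Let $r_P:\VV(\wA_P)\to\VV_P$ be the retraction associated to $P$. We claim that if $f\in\wA_K$ and $p(f)\ne0$, then
\begin{equation}\label{eq:constant}
v(f)=r_P(v)(f)\qquad\text{for all }v\text{ near }p.
\end{equation}
By \eqref{eq:fraction}, we may assume that $f\in A$. In $\wA_P$, write $f=f_0+f_1$, where $f_0$ lies in the standard torus and $f_1\in P\wA_P$. Then $p(f_1)=0<p(f_0)$. For $v$ near $p$ we therefore have $v(f_1)<v(f_0)$, and so $v(f)=v(f_0)=r_P(v)(f)$. This proves the claim.

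Apply \eqref{eq:constant} to those generators $w_j$ of $\wA_K$ with $p(w_j)\neq0$, which include all the Laurent generators. The remaining generators take values close to $0$ near $p$, whereas $\mu$ is close to $1/2$, so they do not affect $\mu$. Thus near $p$, all the functions defining $\Lk_K$ take the same values at $v$ and at $r_P(v)$. In other words, for $v$ near $p$,
\[v\in\Lk_K\iff r_P(v)\in\Lk^\circ(P,K).\]

By Proposition~\ref{p:product} applied to $P$, a neighbourhood of $p$ in $\Lk(J,K)$ is therefore homeomorphic to a neighbourhood of $(p,\text{apex})$ in
\[\Lk^\circ(P,K)\times\Cone(\Lk(J,P)).\]
By Lemma~\ref{l:interior}, the first factor is $\RR^{d(P)-d(K)-1}$, and $d(J)-d(P)<d(J)-d(K)$. By induction, the second factor is a closed half-space of dimension $d(J)-d(P)$, whose interior is the open cone over $\Lk^\circ(J,P)$. So near $p$, the space $\Lk(J,K)$ is a manifold with boundary of the right dimension, and its interior consists of the points with kernel $J$.
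\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{t:main}
Let $A$ be a quantum nilpotent algebra on $N\geq1$ generators.
\begin{enumerate}
\item For each $\HH$-prime $J$, we have $\VV_J\cong\RR^{d(J)}$. The closure of $\VV_J$ is $\VV(A/J)=\bigcup_{K\supseteq J}\VV_K$, and this is a manifold with boundary whose interior is $\VV_J$.
\item For $J\subsetneq K$, the ball $\Lk(J,K)$ is a regular CW complex with cells $\Lk^\circ(P,K)$, where $J\subseteq P\subsetneq K$. Its face poset is given by reverse inclusion of the ideals $P$.
\item Suppose that $A$ is positively graded, and let $\mathfrak m=\langle x_1,\dots,x_N\rangle$. Then $\Lk_{\mathfrak m}$ is a regular CW decomposition of a closed $(N-1)$-ball, and $\VV(A)\cong\Cone(\Lk_{\mathfrak m})$. Here $\VV_{\mathfrak m}$ is the apex, and for $J\ne\mathfrak m$ the cell $\VV_J$ is the open cone over $\Lk^\circ(J,\mathfrak m)$.
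\end{enumerate}
\end{theorem}
\begin{proof}
(1) The first statement is Corollary~\ref{c:cell}. The set $\VV(A/J)$ is closed, so it is the closure of $\VV_J$ by Proposition~\ref{p:closure}, and $\VV_J$ is open in it. If $K\supsetneq J$, then by Proposition~\ref{p:product} a neighbourhood of $\VV_K$ in $\VV(A/J)$ is homeomorphic to $\VV_K\times\Cone(\Lk(J,K))$. By Theorem~\ref{t:link}, this is a closed half-space whose interior is its intersection with $\VV_J$.

(2) By Theorem~\ref{t:link}, the closure of $\Lk^\circ(P,K)$ is the closed ball $\Lk(P,K)$. This ball is the union of the cells $\Lk^\circ(P',K)$ with $P\subseteq P'\subsetneq K$.

(3) The ideal $\mathfrak m$ is the part of $A$ in positive degrees, so it is an $\HH$-prime containing all the others. For $K=\mathfrak m$, the construction in Proposition~\ref{p:chart} inverts nothing and changes no generator. So $F=\VV(A)$ and $\mu(v)=\max_jv(x_j)$. The space $\Lk_{\mathfrak m}=\Lk(0,\mathfrak m)$ is a regular CW ball of dimension $N-1$ by (2), since $d(0)=N$ and $d(\mathfrak m)=0$.

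For $s>0$, apply Lemma~\ref{l:twist} with $\Gamma=\HH$ and $\tau_s(\ell)=s^{\deg\ell}$. If $v\neq o$, then $\mu(\tau_sv)=\max_js^{\deg x_j}v(x_j)$ increases strictly from $0$ to $\infty$ with $s$. Hence $(v,s)\mapsto\tau_sv$ induces a homeomorphism $\Cone(\Lk_{\mathfrak m})\to\VV(A)$, which preserves kernels away from the apex.
\end{proof}

\begin{corollary}\label{c:sphere}
Let $J\subsetneq K$ be $\HH$-primes of a quantum nilpotent algebra, and put $e=d(J)-d(K)$. The order complex of the poset of $\HH$-primes strictly between $J$ and $K$ is homeomorphic to the sphere $S^{e-2}$, which is empty if $e=1$. In particular, the M\"obius function of the interval is $(-1)^e$, and if $e=2$ there are exactly two $\HH$-primes strictly between $J$ and $K$.
\end{corollary}
\begin{proof}
Under reverse inclusion, this poset is the face poset of the boundary of the ball $\Lk(J,K)$. The M\"obius function is the reduced Euler characteristic of the order complex.
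\end{proof}

\begin{remark}
Some hypothesis on the grading is needed in Theorem~\ref{t:main}(3). The quantized Weyl algebra, with relation $yx-qxy=1$, has just two $\HH$-primes, namely $0$ and $\langle yx-xy\rangle$. Its space of seminorms is a closed half-plane whose boundary line is a single cell, so there is no apex.
\end{remark}

\section{Application to Special Cases}\label{s:special}

In \S\ref{ss:matrices} we identify $\VV(\OO_q(M_{m,n}))$ and prove Theorem~\ref{t:intro matrices}. We return to Grassmann necklaces in \S\ref{ss:necklaces}, and treat quantum Schubert cells in \S\ref{ss:schubert}.

\subsection{Quantum matrices}\label{ss:matrices}
Let $A=\OO_q(M_{m,n})$, with its generators $X_{ij}$ in lexicographic order, and with $\HH=(\KK^\times)^{m+n}$ scaling rows and columns. This is a positively graded quantum nilpotent algebra. We write $[S|T]_q$ for the quantum minor on the row set $S$ and column set $T$, and $\Delta_{S,T}$ for the ordinary minor.

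A \emph{Cauchon diagram} is an $m\times n$ grid of black and white squares in which no black square has both a white square to its left and a white square above it. These diagrams parametrize the $\HH$-primes of $A$ \cite{Cau2}, and also the cells of $M^{tnn}_{m,n}$ \cite{Po}.

Fix a diagram $C$, and attach a variable $t_{ij}$ to each white square. A \emph{path} enters $C$ at the right-hand end of a row, travels left and down, turns only at white squares, and leaves at the bottom of a column. Its monomial is the product of a factor $t_{ij}$ for each turn from left to down, and a factor $t_{ij}^{-1}$ for each turn from down to left.

Let $\mathcal P_C(S,T)$ be the set of systems of paths from the rows $S$ to the columns $T$ in which no two paths meet the same white square. For such a system $\pi$, let $t^\pi$ be the product of the monomials of its paths. The monomial $t^\pi$ records every turn, so distinct systems in $\mathcal P_C(S,T)$ have distinct monomials. We will use the following known results.

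\begin{proposition}\label{p:paths}
Let $C$ be a Cauchon diagram, and $J$ the corresponding $\HH$-prime.
\begin{enumerate}
\item \cite{Cau2,Cas1,Cas2} There is a standard torus, with generators $t_{ij}$ indexed by the white squares of $C$, lying between $A/J$ and $\Frac(A/J)$. In this torus, $[S|T]_q$ is a linear combination of the $t^\pi$ for $\pi\in\mathcal P_C(S,T)$, and each coefficient is a power of $q$.
\item \cite{GLL1,LL,Po} There is a bijection $t\mapsto X(t)$ from the positive real values of the $t_{ij}$ onto the cell of $C$, such that $\Delta_{S,T}(X(t))=\sum_{\pi\in\mathcal P_C(S,T)}t^\pi$. Each $t_{ij}$ is a Laurent monomial in those minors of $X(t)$ which do not vanish on the cell.
\end{enumerate}
\end{proposition}

Let $\mathcal R$ be the field of Hahn series with real coefficients and real exponents, and put $|f|=e^{-\operatorname{ord}f}$. This field is real closed, and $|f+g|=\max\{|f|,|g|\}$ whenever $f,g\ge0$. The \emph{tropicalization} of the totally nonnegative matrices is the set
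\[\Trop M_{m,n}^{tnn}=\big\{\big(|\Delta_{S,T}(X)|\big)_{S,T}:X\in M_{m,n}(\mathcal R)\text{ is totally nonnegative}\big\},\]
topologized as a subset of a finite product of copies of $[0,\infty)$. We use multiplicative notation, so that a vanishing minor has value $0$.

\begin{theorem}\label{t:trop}
The map $v\mapsto\big(v([S|T]_q)\big)_{S,T}$ is a homeomorphism
\[\VV(\OO_q(M_{m,n}))\longrightarrow\Trop M_{m,n}^{tnn}.\]
It carries $\VV_J$ onto the tropicalization of the cell with the same Cauchon diagram as $J$. In particular, $\Trop M_{m,n}^{tnn}$ is the cone over a regular CW decomposition of a closed ball of dimension $mn-1$.
\end{theorem}
\begin{proof}
Fix $C$ and $J$. By Proposition~\ref{p:paths}(1) and \eqref{eq:monomial}, the seminorms $v\in\VV_J$ correspond bijectively to choices of positive numbers $v(t_{ij})$, and
\begin{equation}\label{eq:tropminor}
v([S|T]_q)=\max_{\pi\in\mathcal P_C(S,T)}v(t^\pi).
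\end{equation}
An empty maximum is read as $0$.

For fixed $m$ and $n$, Proposition~\ref{p:paths}(2) and the decomposition of $M^{tnn}_{m,n}$ into cells are first-order statements about the ordered field $\RR$. They therefore hold over $\mathcal R$. If $s_{ij}\in\mathcal R$ are positive and $|s_{ij}|=v(t_{ij})$, then $|\Delta_{S,T}(X(s))|$ equals the right-hand side of \eqref{eq:tropminor}, since there is no cancellation in a sum of positive terms. Every positive real number is the absolute value of a positive element of $\mathcal R$. So the image of $\VV_J$ is exactly the tropicalization of the cell of $C$.

The numbers $v(t_{ij})=|s_{ij}|$ can be recovered from this image point, because each $s_{ij}$ is a Laurent monomial in the minors of $X(s)$. Also, different cells have different sets of vanishing minors. So our map is a continuous bijection. It is proper, since the generators $X_{ij}$ are among the quantum minors, and hence it is a homeomorphism. The last statement follows from Theorem~\ref{t:main}(3).
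\end{proof}

\begin{corollary}\label{c:real}
There is a homeomorphism $\VV(\OO_q(M_{m,n}))\to M_{m,n}^{tnn}$ which carries each $\VV_J$ onto the cell defined by
\[\Delta_{S,T}=0\iff[S|T]_q\in J.\]
\end{corollary}
\begin{proof}
By Theorems~\ref{t:main} and~\ref{t:GKL}, both spaces are cones over regular CW complexes. By Proposition~\ref{p:paths}, the displayed rule is a bijection between their cells.

The $\HH$-primes of $A$ are generated by quantum minors \cite[Theorem~4.4.1]{Cas2}. So on both sides, the closure order is given by inclusion of the sets of vanishing minors. The two complexes therefore have isomorphic face posets, and we take the cone on a cell-preserving homeomorphism between them.
\end{proof}

\subsection{Grassmann necklaces and $\OO_q(GL_n)$}\label{ss:necklaces}
Let $K$ be an $\HH$-prime of $A=\OO_q(M_{m,n})$, and let $E_K$ be the multiplicative set generated by the quantum minors in the Grassmann necklace of $K$. Casteels and Fryer proved that $E_K$ is an Ore set, and that an $\HH$-prime misses $E_K$ if and only if it is contained in $K$ \cite{CF}. For $J\subsetneq K$, they deduced that the Brown--Goodearl algebra $Z_{JK}$ of \cite{BG} is the centre of $(A/J)[E_K^{-1}]$. We can now attach a totally nonnegative space to each of these localizations.

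\begin{corollary}
The homeomorphism of Corollary~\ref{c:real} has the following restrictions.
\begin{enumerate}
\item For $J\subseteq K$, it identifies $\VV((A/J)[E_K^{-1}])$ with the intersection of the closure of the cell of $J$ and the star of the cell of $K$.
\item For $m=n$, it identifies $\VV(\OO_q(GL_n))$ with the space of invertible totally nonnegative $n\times n$ matrices.
\end{enumerate}
\end{corollary}
\begin{proof}
The space in (1) is the union of the cells $\VV_P$ with $J\subseteq P\subseteq K$. Since $\OO_q(GL_n)=A[D_q^{-1}]$, the space in (2) is the union of the cells $\VV_P$ with $D_q\notin P$.
\end{proof}

\subsection{Quantum Schubert cells}\label{ss:schubert}
Let $G$ be a split, simply connected, simple algebraic group, let $B$ be a Borel subgroup, and let $w$ be an element of the Weyl group. The quantum Schubert cell algebra $U_q^-[w]$ is a quantum nilpotent algebra on $\ell(w)$ generators \cite{MC}, and it is positively graded by the height of roots. Yakimov constructed a poset isomorphism $u\mapsto I_w(u)$ from the Bruhat interval $\{u:u\le w\}$ onto its poset of $\HH$-primes; see \cite{Y1}, and \cite[\S3]{Y2} for general $\KK$ and $q$.

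The cells $\mathcal R^{>0}_{u,w}$ of $(G/B)_{\ge0}$ are indexed by the pairs $u\le w$. The cell $\mathcal R^{>0}_{u',w'}$ lies in the closure of $\mathcal R^{>0}_{u,w}$ if and only if $u\le u'\le w'\le w$ \cite{Ri}. The totally nonnegative part of the Schubert cell $BwB/B$ is $\bigcup_{u\le w}\mathcal R^{>0}_{u,w}$.

\begin{theorem}\label{t:schub}
There is a homeomorphism from $\VV(U_q^-[w])$ onto the totally nonnegative part of $BwB/B$ which carries $\VV_{I_w(u)}$ onto $\mathcal R^{>0}_{u,w}$ for every $u\le w$.
\end{theorem}
\begin{proof}
If $w=1$, both spaces are points, so assume that $w\neq1$. The totally nonnegative part of $BwB/B$ is the intersection of the star of the $0$-cell $\mathcal R^{>0}_{w,w}$ with the closure of $\mathcal R^{>0}_{1,w}$. By Theorem~\ref{t:GKL}, it is the cone over a regular CW complex whose face poset is $\{u:u<w\}$ with the reverse Bruhat order.

By Theorem~\ref{t:main}(3) and Yakimov's isomorphism, $\VV(U_q^-[w])$ is the cone over a regular CW complex with the same face poset. We conclude as in Corollary~\ref{c:real}.
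\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.~A. Artamonov, \emph{Valuations on quantum fields}, Comm. Algebra \textbf{29} (2001), 3889--3904.

\bibitem{BH} H.~Bao and X.~He, \emph{Product structure and regularity theorem for totally nonnegative flag varieties}, Invent. Math. \textbf{237} (2024), 1--47.

\bibitem{Be} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{Bj} A.~Bj\"orner, \emph{Posets, regular CW complexes and Bruhat order}, European J. Combin. \textbf{5} (1984), 7--16.

\bibitem{BG} K.~A. Brown and K.~R. Goodearl, \emph{Zariski topologies on stratified spectra of quantum algebras}, in: Commutative Algebra and Noncommutative Algebraic Geometry, MSRI Publications, Cambridge Univ. Press, 2015.

\bibitem{Br1} M.~Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

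\bibitem{Br2} M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. \textbf{75} (1962), 331--341.

\bibitem{Cas1} K.~Casteels, \emph{A graph theoretic method for determining generating sets of prime ideals in quantum matrices}, J. Algebra \textbf{330} (2011), 188--205.

\bibitem{Cas2} K.~Casteels, \emph{Quantum matrices by paths}, Algebra Number Theory \textbf{8} (2014), 1857--1912.

\bibitem{CF} K.~Casteels and S.~Fryer, \emph{From Grassmann necklaces to restricted permutations and back again}, arXiv:1511.06664.

\bibitem{Cau1} G.~Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003), 476--518.

\bibitem{Cau2} G.~Cauchon, \emph{Spectre premier de $\OO_q(M_n(k))$: image canonique et s\'eparation normale}, J. Algebra \textbf{260} (2003), 519--569.

\bibitem{Ci} J.~Cimpri\v{c}, \emph{Real spectra of quantum groups}, J. Algebra \textbf{277} (2004), 282--297.

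\bibitem{FS} S.~Fomin and M.~Shapiro, \emph{Stratified spaces formed by totally positive varieties}, Michigan Math. J. \textbf{48} (2000), 253--270.

\bibitem{Fr} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{GKL} P.~Galashin, S.~N. Karp and T.~Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. \textbf{35} (2022), 513--579.

\bibitem{GN} S.~Gaubert and A.~Niv, \emph{Tropical totally positive matrices}, J. Algebra \textbf{515} (2018), 511--544.

\bibitem{Go} K.~R. Goodearl, \emph{Prime ideals in skew polynomial rings and quantized Weyl algebras}, J. Algebra \textbf{150} (1992), 324--377.

\bibitem{GLau} K.~R. Goodearl and S.~Launois, \emph{Catenarity in quantum nilpotent algebras}, Proc. Amer. Math. Soc. Ser. B \textbf{7} (2020), 202--214.

\bibitem{GLL1} K.~R. Goodearl, S.~Launois and T.~H. Lenagan, \emph{Totally nonnegative cells and matrix Poisson varieties}, Adv. Math. \textbf{226} (2011), 779--826.

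\bibitem{GLL2} K.~R. Goodearl, S.~Launois and T.~H. Lenagan, \emph{Torus-invariant prime ideals in quantum matrices, totally nonnegative cells and symplectic leaves}, Math. Z. \textbf{269} (2011), 29--45.

\bibitem{GLet} K.~R. Goodearl and E.~S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem{GY} K.~R. Goodearl and M.~T. Yakimov, \emph{From quantum Ore extensions to quantum tori via noncommutative UFDs}, Adv. Math. \textbf{300} (2016), 672--716.

\bibitem{He} P.~Hersh, \emph{Regular cell complexes in total positivity}, Invent. Math. \textbf{197} (2014), 57--114.

\bibitem{La} S.~Launois, \emph{Combinatorics of $\HH$-primes in quantum matrices}, J. Algebra \textbf{309} (2007), 139--167.

\bibitem{LL} S.~Launois and T.~H. Lenagan, \emph{Efficient recognition of totally nonnegative matrix cells}, Found. Comput. Math. \textbf{14} (2014), 371--387.

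\bibitem{LLN} S.~Launois, T.~H. Lenagan and B.~Nolan, \emph{Total positivity is a quantum phenomenon: the grassmannian case}, arXiv:1906.06199.

\bibitem{Lu} G.~Lusztig, \emph{Total positivity in partial flag manifolds}, Represent. Theory \textbf{2} (1998), 70--78.

\bibitem{MC} A.~M\'eriaux and G.~Cauchon, \emph{Admissible diagrams in $U_q^w(\mathfrak g)$ and combinatoric properties of Weyl groups}, Represent. Theory \textbf{14} (2010), 645--687.

\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. 3, Amer. Math. Soc., 2007.

\bibitem{Ne} M.~H.~A. Newman, \emph{The engulfing theorem for topological manifolds}, Ann. of Math. \textbf{84} (1966), 555--571.

\bibitem{Po} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Ri} K.~Rietsch, \emph{Closure relations for totally nonnegative cells in $G/P$}, Math. Res. Lett. \textbf{13} (2006), 775--786.

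\bibitem{So} Y.~Soibelman, \emph{On non-commutative analytic spaces over non-archimedean fields}, in: Homological Mirror Symmetry, Lecture Notes in Phys. 757, Springer, 2009.

\bibitem{SW} D.~Speyer and L.~Williams, \emph{The tropical totally positive Grassmannian}, J. Algebraic Combin. \textbf{22} (2005), 189--210.

\bibitem{Y1} M.~Yakimov, \emph{Invariant prime ideals in quantizations of nilpotent Lie algebras}, Proc. London Math. Soc. \textbf{101} (2010), 454--476.

\bibitem{Y2} M.~Yakimov, \emph{On the spectra of quantum groups}, Mem. Amer. Math. Soc. \textbf{229} (2014), no.~1078.

\end{thebibliography}
\end{document}
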